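# A short proof of the Fischer–Otto higher-order large-scale regularity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer and Otto proved that a Dini condition on the sublinear growth of the first-order correctors yields correctors, excess decay and Liouville theorems of every order. We give a short, self-contained proof under the same hypothesis. Existence and regularity both follow from one estimate for a two-point boundary value problem in the scale variable. There is no induction on the degree, and the correctors are constructed without using excess decay.

## 1. The theorem

Let $d\ge2$. Let $a$ be a measurable, not necessarily symmetric, matrix field on $\mathbb R^d$ with $\xi\cdot a\xi\ge\lambda|\xi|^2$ and $|a\xi|\le|\xi|$. Put $L=-\nabla\cdot a\nabla$, and call weak solutions of $Lu=0$ *$a$-harmonic*. Of the homogenized matrix $\bar a$ we use only that it is constant and satisfies the usual bounds $\xi\cdot\bar a\xi\ge\lambda|\xi|^2$ and $|\bar a\xi|\le\lambda^{-1}|\xi|$.

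As in [FO], we are given functions $\phi_i\in H^1_{\rm loc}$ and skew-symmetric matrix fields $\sigma_i\in L^2_{\rm loc}$, for $1\le i\le d$, such that
$$L(x_i+\phi_i)=0,\qquad a(e_i+\nabla\phi_i)=\bar ae_i+\nabla\cdot\sigma_i.\tag{1}$$
The divergence of a matrix is taken row by row, and a repeated index $i$ is summed. Write
$$\|f\|_r=\Big(\frac1{|B_r|}\int_{B_r}|f|^2\Big)^{1/2},\qquad 
\varepsilon_r=\sup_{R\ge r}\frac{\|(\phi,\sigma)\|_R}{R},\qquad
\varepsilon_{2,r}=\sum_{\nu=0}^\infty\min\Big\{1,\frac{2^{\nu+1}}r\Big\}\,\varepsilon_{2^\nu}.$$
We assume throughout that $\sum_\nu\varepsilon_{2^\nu}<\infty$, which is the hypothesis of [FO]. Then $\varepsilon_r$ and $\varepsilon_{2,r}$ are nonincreasing in $r$ and tend to zero.

The two-scale expansion of a function $h$ and its flux error are
$$Th=h+\phi_i\partial_ih,\qquad Gh=(\phi_ia-\sigma_i)\nabla\partial_ih.$$
For a polynomial $Q$ with $Q(0)=0$, let $Q^{(n)}$ be its homogeneous part of degree $n$, and put
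$$|Q|_r=\sum_{n\ge1}r^{n-1}\sup_{B_1}|Q^{(n)}|.$$
Let $\mathcal H_k$ be the space of $\bar a$-harmonic polynomials of degree at most $k$ that vanish at $0$. It contains the homogeneous parts of its elements.

**Theorem.** *Let $k\ge2$. There are $\varepsilon_0>0$ and $C<\infty$, depending only on $d,k,\lambda$, such that the following holds whenever $r_0\ge1$ and $\varepsilon_{2,r_0}\le\varepsilon_0$.*

**(a) Correctors.** *For each $2\le n\le k$ there is a linear map $P\mapsto\psi_P\in H^1_{\rm loc}(\mathbb R^d)$, defined on all homogeneous polynomials of degree $n$, such that*
$$L\psi_P=\nabla\cdot GP,\qquad \|\nabla\psi_P\|_R\le C\varepsilon_{2,R}\,|P|_R\quad\text{for all }R\ge r_0.\tag{2}$$
*For $Q\in\mathcal H_k$ put $\psi_Q=\sum_{n=2}^k\psi_{Q^{(n)}}$ and $UQ=TQ+\psi_Q$. Then $UQ$ is $a$-harmonic.*

**(b) Excess decay.** *Let $r_0\le r\le R$ and let $u\in H^1(B_R)$ be $a$-harmonic. Then the excess $\operatorname{Exc}_k(s)=\min_{Q\in\mathcal H_k}\|\nabla(u-UQ)\|_s^2$ satisfies*
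$$\operatorname{Exc}_k(r)\le C\,(r/R)^{2k}\operatorname{Exc}_k(R).$$

**(c) Liouville theorem.** *An $a$-harmonic function $u$ on $\mathbb R^d$ satisfies $\liminf_{R\to\infty}R^{-k-1}\|u\|_R=0$ if and only if $u=c+UQ$ with $c\in\mathbb R$ and $Q\in\mathcal H_k$. The pair $(c,Q)$ is unique. Hence these functions form a space of dimension $1+\dim\mathcal H_k$, as for constant coefficients.*

This contains all the main results of [FO].

- Part (a) is their Theorem 1 and Proposition 2, because $|P|_R=R^{n-1}\sup_{B_1}|P|$ and $\varepsilon_{2,R}$ is nonincreasing.
- Part (b) implies their Theorem 3, whose exponent is $2(k-1)+2\alpha$ with $\alpha<1$. We obtain the endpoint $\alpha=1$ directly. It can also be deduced from their Lemma 17.
- Part (c) is their Corollary 4.

The normalization $r_0\ge1$ is implicit in [FO], since $\varepsilon_{2,r}$ involves no scale below $1$. We show at the end that the excess does not depend on the choice of the $\psi_P$.

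## 2. Earlier proofs and what is new

The Liouville theorem for periodic coefficients is due to Avellaneda and Lin [AL]. Large-scale Lipschitz regularity for random coefficients is due to Armstrong and Smart [AS]. Gloria, Neukamm and Otto [GNO] proved first-order excess decay, with $\alpha<1$, assuming only $\varepsilon_r\to0$.

Fischer and Otto [FO, Lemmas 14–20] use two nested inductions, on the degree and on the radius. Given correctors of degree $k$ on $B_R$, they prove $C^{k,\alpha}$ excess decay there. A quantitative linear independence lemma lets them compare minimizers across scales and deduce a $C^{k-1,1}$ estimate. That estimate is then used to extend the correctors to $B_{2R}$.

The other standard proof is that of Armstrong, Kuusi and Mourrat [AKM1], [AKM2, Theorem 3.8]. See also [AK, Theorem 6.12] and the high-contrast version [Lo]. The proof in [AKM2] starts from an algebraic rate of homogenization. It establishes existence, classification and $C^{k,1}$ regularity together, again by induction on the degree.

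**What is new here is the proof.** We follow the polynomial approximations of a solution across scales. We prescribe their top-degree part at the largest scale and their lower-degree part at the smallest scale. One absorption gives an a priori estimate for this problem, and finite-dimensional linear algebra then solves it (Proposition 2).

Applied with a right-hand side, this proposition gives (a). Applied without one, it gives (b). Both inductions disappear, as do the intermediate $C^{k,\alpha}$ theory, the linear independence lemma and the comparison of minimizers.

Several ingredients are borrowed.

- Lemma 1 is the usual improvement step of [GNO, FO], with a right-hand side.
- Its boundary layer is handled by Hardy's inequality, in place of the Calderón–Zygmund estimate of [FO]. This device is known (compare [D]), and I recall its use for the same purpose in the published version of [GNO].
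- Summing polynomial increments across scales is as in [AS] and [AKM1, §2]. For first-order correctors built from Dirichlet problems in this way, see [AKL, §6.4].
- Summing some modes from one end and the remaining modes from the other is the idea of Levinson's asymptotic theorem for ordinary differential equations [Le].

No result of these papers is used. We need only the Lax–Milgram theorem, weak compactness, the Caccioppoli and Poincaré inequalities, and two further textbook facts. The first is Hardy's inequality,
$$\Big\|\frac{f}{1-|x|}\Big\|_1\le C(d)\|\nabla f\|_1\qquad\text{for }f\in H^1_0(B_1).$$
The second is the interior estimate $\sup_{B_s}|\nabla^nh|\le C(d,\lambda,n,s)\|\nabla h\|_1$ for $\bar a$-harmonic $h$, where $n\ge1$ and $s<1$.

From now on, $C$ depends only on $d,k,\lambda$.

## 3. One scale

Let $h$ be $\bar a$-harmonic and let $b$ be a smooth vector field. By (1) and the product rule,
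$$a\nabla(h+\phi_ib_i)=\bar a\nabla h+\nabla\cdot(b_i\sigma_i)+(a-\bar a)(\nabla h-b)+(\phi_ia-\sigma_i)\nabla b_i.$$
The first two terms on the right are divergence free, the second because $\sigma_i$ is skew. Hence
$$L(h+\phi_ib_i)=-\nabla\cdot\big[(a-\bar a)(\nabla h-b)+(\phi_ia-\sigma_i)\nabla b_i\big].\tag{3}$$
Taking $b=\nabla h$ gives
$$LTh=-\nabla\cdot Gh.\tag{4}$$

Suppose $\varepsilon_r\le1$. Caccioppoli's inequality gives $\|e_i+\nabla\phi_i\|_r\le Cr^{-1}\|x_i+\phi_i\|_{2r}\le C$. For any smooth $h$ we have $\nabla Th=\partial_ih\,(e_i+\nabla\phi_i)+\phi_i\nabla\partial_ih$, and so
$$\|\nabla Th\|_r\le C\sup_{B_r}\big(|\nabla h|+r|\nabla^2h|\big).\tag{5}$$
For polynomials $Q$ of degree at most $k$ with $Q(0)=0$, this and the definition of $G$ give
$$\|\nabla TQ\|_r\le C|Q|_r,\qquad \|GQ\|_r\le C\varepsilon_r|Q|_r.\tag{6}$$

For $w\in H^1(B_R)$, let $h$ be the $\bar a$-harmonic function with $h-w\in H^1_0(B_R)$. Let $\Pi_Rw\in\mathcal H_k$ be the Taylor polynomial of degree $k$ of $h-h(0)$ at the origin. The map $\Pi_R$ is linear. The energy estimate $\|\nabla h\|_R\le C\|\nabla w\|_R$ and the interior estimate give
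$$|\Pi_Rw|_R\le C\|\nabla w\|_R.\tag{7}$$

**Lemma 1.** *There are $\theta\in(0,\frac12]$ and $\delta\in(0,1]$, depending only on $d,k,\lambda$, with the following property. If $\varepsilon_{\theta R}\le\delta$, and $w\in H^1(B_R)$ solves $Lw=\nabla\cdot g$ with $g\in L^2(B_R)$, then*
$$\|\nabla(w-T\Pi_Rw)\|_{\theta R}\le\tfrac12\theta^{k-1}\|\nabla w\|_R+C\|g\|_R.$$

*Proof.* By scaling, assume $R=1$. Let $h$ be as above. For $\rho\in(0,\frac12)$, fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1-\rho}$. By (3) with $b=\eta\nabla h$, the function $v=w-h-\eta\phi_i\partial_ih\in H_0^1(B_1)$ solves
$$Lv=\nabla\cdot f,\qquad f=g+(1-\eta)(a-\bar a)\nabla h+(\phi_ia-\sigma_i)\nabla(\eta\partial_ih).$$

Let $\mu=(1+\rho-|x|)^\gamma$ with $\gamma\in(0,1)$. This weight is Lipschitz on $B_1$. Testing the equation with $\mu^2v$ and using Young's inequality gives
$$\|\mu\nabla v\|_1\le C\|\mu f\|_1+C\|v\nabla\mu\|_1.$$
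Since $|\nabla\mu|\le\gamma\mu/(1-|x|)$, Hardy's inequality for $\mu v$ gives
$$\|v\nabla\mu\|_1\le C\gamma\big(\|\mu\nabla v\|_1+\|v\nabla\mu\|_1\big).$$
Fix $\gamma=\gamma(d,\lambda)$ so small that these two inequalities imply $\|\mu\nabla v\|_1\le C\|\mu f\|_1$.

We have $\mu\le2$ on $B_1$, and $\mu\le(2\rho)^\gamma$ where $\eta\ne1$. On $B_{1/2}$ we have $\mu\ge\frac12$ and $v=w-Th$. Moreover $\|(\phi,\sigma)\|_1\le\delta$, and the interior estimate gives $|\nabla(\eta\nabla h)|\le C_\rho\|\nabla w\|_1$, where $C_\rho$ also depends on $\rho$. Therefore
$$\|\nabla(w-Th)\|_{1/2}\le C\|g\|_1+(C\rho^\gamma+C_\rho\delta)\|\nabla w\|_1.$$
By (5) and Taylor's theorem,
$$\|\nabla T(h-\Pi_1w)\|_\theta\le C\theta^k\sup_{B_{1/2}}|\nabla^{k+1}h|\le C\theta^k\|\nabla w\|_1.$$
Together, with $C$ independent of $\theta,\rho,\delta$, these give
$$\|\nabla(w-T\Pi_1w)\|_\theta\le\big(C\theta^k+C\theta^{-d/2}\rho^\gamma+C_\rho\theta^{-d/2}\delta\big)\|\nabla w\|_1+C\theta^{-d/2}\|g\|_1.$$
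Choose first $\theta$, then $\rho$, then $\delta$, so that each term in the bracket is at most $\theta^{k-1}/6$. ∎

## 4. All scales

Given $r_0\ge1$, put $r_j=\theta^{-j}r_0$. The integers $\nu_j\ge0$ defined by $2^{\nu_j}\le r_j<2^{\nu_j+1}$ are distinct, and $\varepsilon_{r_j}\le\varepsilon_{2^{\nu_j}}$. Hence, for every $r>0$,
$$\sum_{j\ge0}\min\{1,r_j/r\}\,\varepsilon_{r_j}\le\varepsilon_{2,r}.\qquad\text{In particular,}\quad\sum_{j\ge0}\varepsilon_{r_j}\le\varepsilon_{2,r_0}.\tag{8}$$
Define
$$K_{mj}=\min\big\{(r_m/r_j)^{k-1},\,(r_m/r_j)^{k-2}\big\}.$$
The minimum is the first entry when $j\ge m$ and the second when $j\le m$. Each entry is multiplicative, and $K_{j-1,j}=\theta^{k-1}$. Therefore
$$K_{mj}K_{jl}\le K_{ml},\qquad\text{and in particular}\qquad\theta^{k-1}K_{m,j-1}\le K_{mj}.\tag{9}$$

**Proposition 2.** *Let $k\ge2$. There is $\tau=\tau(d,k,\lambda)\in(0,\delta]$ with the following property. Suppose $\varepsilon_{2,r_0}\le\tau$ and $N\ge0$. Let $q\mapsto u_q$ be a linear map from $\mathcal H_{k-1}$ to the $a$-harmonic functions in $H^1(B_{r_N})$, such that*
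$$\|\nabla(u_q-Tq)\|_{r_N}\le\tau|q|_{r_N}.\tag{10}$$
*Then to every $z\in H^1(B_{r_N})$ one can assign $q\in\mathcal H_{k-1}$, linearly in $z$, so that whenever $Lz=\nabla\cdot g$ with $g\in L^2(B_{r_N})$,*
$$\|\nabla(z+u_q)\|_{r_m}\le CM_m\quad(0\le m\le N),\qquad M_m:=K_{mN}\|\nabla z\|_{r_N}+\sum_{j=0}^NK_{mj}\|g\|_{r_j}.\tag{11}$$

*Proof.* **Step 1: the recursion.** For the moment let $q\in\mathcal H_{k-1}$ be arbitrary. Define $Q_N,\dots,Q_0\in\mathcal H_k$ and remainders $w_N,\dots,w_0$ by
$$Q_N=q,\qquad w_j=z+u_q-TQ_j,\qquad Q_{j-1}=Q_j+\Pi_{r_j}w_j.$$
All of these depend linearly on $(z,q)$. We have $w_{j-1}=w_j-T\Pi_{r_j}w_j$, and (4) gives $Lw_j=\nabla\cdot(g+GQ_j)$. Put $D_j=\|\nabla w_j\|_{r_j}$. Lemma 1 applies because $\varepsilon_{r_0}\le\tau\le\delta$. Together with (6) and (10), it gives
$$\begin{aligned}
D_N&\le\|\nabla z\|_{r_N}+\tau|Q_N|_{r_N},\\
D_{j-1}&\le\tfrac12\theta^{k-1}D_j+C\|g\|_{r_j}+C\varepsilon_{r_j}|Q_j|_{r_j}\qquad(1\le j\le N).
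\end{aligned}\tag{12}$$

**Step 2: an a priori estimate.** Write $Q^{(<k)}=Q-Q^{(k)}$. At the largest scale we have $Q_N^{(k)}=0$. Suppose that at the smallest scale
$$Q_0^{(<k)}=0.\tag{13}$$
Summing each part of $Q_m$ from the end at which it vanishes, we obtain
$$Q_m=\sum_{m<j\le N}(\Pi_{r_j}w_j)^{(k)}-\sum_{1\le j\le m}(\Pi_{r_j}w_j)^{(<k)}.$$
By (7), $|\Pi_{r_j}w_j|_{r_j}\le CD_j$. Passing from $|\cdot|_{r_j}$ to $|\cdot|_{r_m}$ multiplies the norm of a term in the first sum by $(r_m/r_j)^{k-1}$. In the second sum the factor is at most $(r_m/r_j)^{k-2}$. In both cases this is $K_{mj}$, so
$$|Q_m|_{r_m}\le CS_m,\qquad S_m:=\sum_{j=0}^NK_{mj}D_j.\tag{14}$$
By (9), it follows that for all $0\le m,j\le N$,
$$K_{mj}|Q_j|_{r_j}\le CK_{mj}S_j\le CS_m.\tag{15}$$

Multiply the first line of (12) by $K_{mN}$ and the second by $K_{m,j-1}$, and add all these inequalities. Using (9) and (15), we get
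$$S_m\le\tfrac12S_m+CM_m+C\Big(\tau+\sum_{j=1}^N\varepsilon_{r_j}\Big)S_m.$$
By (8) the bracket is at most $2\tau$. So $S_m\le CM_m$ if $\tau$ is small enough. Since $z+u_q=w_m+TQ_m$ and $D_m\le S_m$, the bounds (6) and (14) now give
$$\|\nabla(z+u_q)\|_{r_m}+|Q_m|_{r_m}\le CM_m\qquad(0\le m\le N).\tag{16}$$

**Step 3: the choice of $q$.** It remains to arrange (13). By linearity, $Q_0^{(<k)}=Aq+Bz$ for linear maps $A:\mathcal H_{k-1}\to\mathcal H_{k-1}$ and $B:H^1(B_{r_N})\to\mathcal H_{k-1}$.

If $Aq=0$, then Step 2 applies with $z=0$ and $g=0$, and (16) with $m=N$ gives $q=0$. Thus $A$ is injective, and therefore invertible. The choice $q=-A^{-1}Bz$ satisfies (13), and (16) gives (11). ∎

## 5. Proof of the theorem

### (a) Correctors

The degrees are treated independently, so we may take $n=k$. Fix $N$. For $q\in\mathcal H_{k-1}$, let $u_q$ be the $a$-harmonic function with $u_q-Tq\in H_0^1(B_{r_N})$. By (4), $L(u_q-Tq)=\nabla\cdot Gq$. The energy estimate, (6) and (8) give
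$$\|\nabla(u_q-Tq)\|_{r_N}\le C\|Gq\|_{r_N}\le C\varepsilon_0|q|_{r_N}.$$
So the hypotheses of Proposition 2 hold if $\varepsilon_0$ is small.

Let $P$ be homogeneous of degree $k$, and let $z\in H^1_0(B_{r_N})$ solve $Lz=\nabla\cdot GP$. Then $\|\nabla z\|_{r_N}\le C\|GP\|_{r_N}$. Take $q$ from Proposition 2. The function $\psi_P^N=z+u_q$ is linear in $P$ and solves $L\psi^N_P=\nabla\cdot GP$ in $B_{r_N}$. By (11), (6) and (8), for $m\le N$,
$$\|\nabla\psi_P^N\|_{r_m}\le C\sum_{j=0}^NK_{mj}\,\varepsilon_{r_j}|P|_{r_j}
=C|P|_{r_m}\sum_{j=0}^N\min\{1,r_j/r_m\}\,\varepsilon_{r_j}\le C\varepsilon_{2,r_m}|P|_{r_m}.$$

Subtract from $\psi^N_P$ its mean over $B_{r_0}$. By Poincaré's inequality, the resulting functions are bounded in $H^1$ of every fixed ball as $N\to\infty$. Choose a subsequence along which they converge weakly in $H^1_{\rm loc}$ for each $P$ in a basis, and hence for all $P$.

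The limit $\psi_P$ is linear in $P$, solves the equation in $\mathbb R^d$, and satisfies the bound in (2) at every radius $r_m$. For general $R\ge r_0$, use the smallest $r_m\ge R$, noting that $r_m\le R/\theta$ and $\varepsilon_{2,r_m}\le\varepsilon_{2,R}$.

Finally, $G$ vanishes on linear functions, so (2) and (4) give $LUQ=0$ for $Q\in\mathcal H_k$.

### (b) Excess decay

Apply Proposition 2 with $k+1$ in place of $k$, with $r$ as the smallest scale, and with $u_q=Uq$ for $q\in\mathcal H_k$. Choose $N$ so that $\theta R<r_N\le R$. The hypotheses hold for small $\varepsilon_0$, because $\varepsilon_{2,r}\le\varepsilon_0$ and, by (2),
$$\|\nabla(Uq-Tq)\|_{r_N}=\|\nabla\psi_q\|_{r_N}\le C\varepsilon_0|q|_{r_N}.$$
Let $Q$ attain the minimum in $\operatorname{Exc}_k(R)$, and take $z=u-UQ$ and $g=0$. Then (11) with $m=0$ gives
$$\operatorname{Exc}_k(r)^{1/2}\le\|\nabla(z+Uq)\|_r\le C(r/r_N)^k\|\nabla z\|_{r_N}\le C(r/R)^k\operatorname{Exc}_k(R)^{1/2}.$$

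### (c) Liouville theorem

Suppose $u$ is $a$-harmonic and satisfies the growth condition. For $r\ge r_0$ and $R\ge2r$, part (b) and Caccioppoli's inequality give
$$\operatorname{Exc}_k(r)^{1/2}\le C(r/R)^k\|\nabla u\|_{R/2}\le Cr^kR^{-k-1}\|u\|_R.$$
Hence $\operatorname{Exc}_k(r)=0$. The sets $\{Q\in\mathcal H_k:\nabla UQ=\nabla u\text{ in }B_r\}$ are therefore nonempty affine subspaces of a finite-dimensional space. They decrease with $r$, so they are eventually constant. This gives $u=c+UQ$.

Conversely, let $Q\in\mathcal H_k$ be nonzero, of degree $n\ge1$. Then $\|\phi_i\partial_iQ\|_R=o(R^n)$, and (2) gives $\|\nabla\psi_Q\|_R=o(R^{n-1})$. Summing the Poincaré inequality
$$\|\psi_Q\|_{2R}\le\|\psi_Q\|_R+CR\|\nabla\psi_Q\|_{2R}$$
over dyadic radii shows that $\|\psi_Q\|_R=o(R^n)$. Thus, for every constant $c$,
$$\lim_{R\to\infty}R^{-n}\|c+UQ\|_R=\|Q^{(n)}\|_1>0.$$
So every $c+UQ$ satisfies the growth condition, and the map $(c,Q)\mapsto c+UQ$ is injective. ∎

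**Independence of the choice of correctors.** Let $\psi_P$ be any linear family satisfying (2), possibly with another constant and another starting radius. The family constructed in [FO] is an example. Since $\varepsilon_{2,r}\to0$, the proof of (b) applies to this family for all sufficiently large $r$, and that is all the proof of (c) needs. By (c), the space $\mathbb R+U\mathcal H_k$ is the same for every such family. Hence $\operatorname{Exc}_k$ is also the same, and (b) holds as stated for all of them.
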